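\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\oT}{\mathrm{T}}
\newcommand{\oR}{\mathrm{R}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cf}{\mathcal{C}}

\title{On the exponent in the Balog--Szemer\'edi--Gowers theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We show that a finite subset $A$ of an abelian group with additive energy at least $|A|^3/K$
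has a subset $A'$ with $|A'|\ge(1-\eps)K^{-1/2}|A|$ and $|A'-A'|\ll_\eps K^3|A'|$.
This settles a problem of Reiher and Schoen.
If $A'$ is only required to have polynomial density in $A$, the exponent can be lowered to $3-1/41$.
The best exponent known before was $100/27+\eps$.
}

\section{Introduction}
\label{sec:introduction}

The eigenvalue method was developed by Shkredov \cite{s_ineq,s_energies}
within the theory of higher energies \cite{ss}.
A central observation of \cite{s_energies} is that the matrix $|A\cap(A+x-y)|$, $x,y\in A$, is positive semidefinite,
and that this forces the popular differences of $A$ to form many triangles.
It is used there for special families of sets, such as convex sets and sets with small third energy.
Here we apply it to arbitrary sets, in order to bound the exponent in the Balog--Szemer\'edi--Gowers theorem.

The {\it additive energy} $\E(A)$ of a finite subset $A$ of an abelian group $\Gr$
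counts the quadruples in $A^4$ with $a_1-a_2=a_3-a_4$.
Balog and Szemer\'edi \cite{BS} proved that a set with $\E(A)\ge|A|^3/K$ has a large subset $A'$ with small difference set,
and Gowers \cite{Gowers} obtained bounds polynomial in $K$.
After further work (see \cite{SSV,Balog,tv}), Schoen \cite{Schoen} reached
$|A'|\gg|A|/K$ and $|A'-A'|\ll K^4|A'|$.
His result has been improved in two directions.
Reiher and Schoen \cite{RS} found the optimal size of $A'$.

\begin{theorem}[Reiher--Schoen]
\label{t:RS}
Let $\E(A)\ge|A|^3/K$ and $\eps\in(0,1/2)$. Then some $A'\subseteq A$ satisfies
$$
 |A'|\ge(1-\eps)K^{-1/2}|A| \quad\mbox{ and }\quad |A'-A'|\le 2^{33}\eps^{-9}K^4|A'|\,.
$$
\end{theorem}

Bloom \cite{Bloom} lowered the exponent at the cost of the size.
Sharpening the energy estimate of \cite{s_energies}, he obtained
$$
 |A'|\gg_\eps K^{-100/81-\eps}|A| \quad\mbox{ and }\quad |A'-A'|\ll_\eps K^{100/27+\eps}|A'|\,,
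$$
where $100/27=3.703\dots$

The proof of Theorem \ref{t:RS} splits into two cases, one of which gives $K^3$ in place of $K^4$.
Reiher and Schoen \cite[Section 1]{RS} raised the problem of proving the cubic bound in general.
Our first result solves this problem.

\begin{theorem}
\label{t:cubic_intro}
Let $\E(A)\ge|A|^3/K$ and $\eps\in(0,1)$. Then some $A'\subseteq A$ satisfies
$$
 |A'|\ge(1-\eps)K^{-1/2}|A| \quad\mbox{ and }\quad |A'-A'|\le 3^6\eps^{-6}K^3|A'|\,.
$$
\end{theorem}

This improves both of Bloom's exponents.
Our second result shows that $3$ is not the true exponent when smaller subsets are allowed.

\begin{theorem}
\label{t:below_intro}
There is an absolute constant $C$ with the following property.
If $\E(A)\ge|A|^3/K$, then some $A'\subseteq A$ satisfies
$$
 |A'|\gg K^{-C}|A| \quad\mbox{ and }\quad |A'-A'|\ll K^{3-\frac1{41}}|A'|\,.
$$
\end{theorem}

We do not determine the optimal exponent, and our constant $C$ is very large.
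Lattice points in balls of high dimension show that the exponent is at least
$\log4/\log(27/16)=2.649\dots$ (Mazur \cite{Mazur}; see also \cite{Bloom,RS}).
So it lies between $2.649$ and $2.976$.

Let us explain where triangles come from.
The usual argument \cite{SSV,tv} joins two sets $A'$ and $B'$ by many paths of length three in a graph of popular differences.
Here $A'$ lies in the neighbourhood of a random vertex $v$, and $B'$ consists of the vertices with many neighbours in $A'$.
This bounds $|A'-B'|$.
To bound $|A'-A'|$ one uses paths of length four, as in \cite{RS}.
Length three would be enough if almost every edge through $v$ lay in many triangles.
A general graph need not have any triangles, but the eigenvalue method supplies them for the weighted graph of differences.

This is shown in section \ref{sec:operators}, and Theorem \ref{t:cubic_intro} is deduced in section \ref{sec:cubic}.
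Theorem \ref{t:below_intro} rests on the fact that the inequalities in this argument cannot all be nearly sharp.
We prove it with Shannon entropy in sections \ref{sec:expanding} and \ref{sec:below}.
The proofs assume only the Perron--Frobenius theorem and the basic properties of entropy.

\section{Definitions}
\label{sec:definitions}

Throughout, $A$ is a finite nonempty subset of an abelian group $\Gr$.
Sets are identified with their indicator functions.
For finitely supported $f,g:\Gr\to\mathbb{R}$ put
$$
 (f*g)(x)=\sum_y f(y)g(x-y)\,,\qquad (f\circ g)(x)=\sum_y f(y)g(y+x)\,.
$$
We write $A_s=A\cap(A-s)$ and $r(s)=(A\circ A)(s)=|A_s|$.
The function $r$ is even, it is positive on $A-A$, and
\begin{equation}\label{f:energy}
 \sum_s r(s)=|A|^2\,,\qquad \sum_s r^2(s)=\sum_{x,y\in A}r(x-y)=\E(A)\,.
\end{equation}
For $P\subseteq\Gr$, the energies restricted to $P$ are $\E^P_j(A)=\sum_{s\in P}|A_s|^j$.

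Random variables take finitely many values, and the probability space is extended whenever necessary.
We write $\Ent(X)$ and $\Ent(X|W)$ for entropy and conditional entropy, and
$$
 \Inf(X;Y|W)=\Ent(X|W)+\Ent(Y|W)-\Ent(X,Y|W)\ge0
$$
for conditional mutual information.
We call $X_1,X_2$ {\it independent copies of $X$ over $W$} if they are conditionally independent given $W$,
and both $(X_1,W)$ and $(X_2,W)$ are distributed as $(X,W)$.

Logarithms and entropies are binary.
The constants implied by $\ll$ and $\gg$ are absolute unless a subscript says otherwise.

\section{Preliminaries}
\label{sec:preliminaries}

To prove Theorem \ref{t:cubic_intro} we shall assume, for suitable real numbers $m,M>0$, that
\begin{equation}\label{f:assumption}
 |B-B|\ge M|B| \qquad\mbox{for all } B\subseteq A \mbox{ with } |B|\ge m\,,
\end{equation}
and derive a contradiction.
The assumption is used through the following lemma.
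It treats all level sets of a function at once, so no logarithms are lost.

\begin{lemma}
\label{l:levels}
Assume (\ref{f:assumption}). Let $U\subseteq A$ and $w:U\to[0,\infty)$.
Let $F:\Gr\to[0,\infty)$ be a finitely supported function with
$$
 F(x-y)\ge\min\{w(x),w(y)\}\qquad\mbox{for all } x,y\in U\,.
$$
Then there is $U'\subseteq U$ such that $|U\setminus U'|<m$ and
$\sum_{x\in U'}w(x)\le M^{-1}\sum_s F(s)$.
\end{lemma}

\begin{proof}
If $|U|<m$, take $U'=\emptyset$.
Otherwise obtain $U'$ by deleting from $U$ the $\lceil m\rceil-1$ elements with the largest values of $w$, breaking ties arbitrarily.
For $\lambda\ge0$ put $B_\lambda=\{x\in U : w(x)>\lambda\}$.
Then $F>\lambda$ on $B_\lambda-B_\lambda$.
If $B_\lambda$ meets $U'$, then it also contains all deleted elements, so $|B_\lambda|\ge m$.
By (\ref{f:assumption}) we therefore have, for every $\lambda\ge0$,
$$
 M|B_\lambda\cap U'|\le|\{s : F(s)>\lambda\}|\,.
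$$
It remains to integrate over $\lambda$.
\end{proof}

We also need some standard facts about entropy.
By Jensen's inequality, if $w$ is a positive function on a finite set containing the range of $X$, then
\begin{equation}\label{f:Gibbs}
 \Ent(X)+\Ex\log w(X)\le\log\sum_x w(x)\,.
\end{equation}
The first inequality below is a form of Ruzsa's entropic triangle inequality, see \cite{Ruzsa,Tao,GMT}.
No independence is assumed in it.

\begin{lemma}
\label{l:entropy}
For $\Gr$--valued random variables $X,Y,Z$ and any random variable $W$,
\begin{equation}\label{f:Ruzsa}
 \Ent(X-Z|W)+\Ent(Y|X,Z,W)\le\Ent(X-Y|W)+\Ent(Y-Z|W)\,.
\end{equation}
If $X$ and $Y$ take values in $A$, then
\begin{equation}\label{f:entropy_energy}
 \Ent(X-Y)+2\Ent(X|X-Y)\le\log\E(A)\,.
\end{equation}
\end{lemma}

\begin{proof}
The right side of (\ref{f:Ruzsa}) is at least
$$
 \Ent(X-Y,Y-Z|W)=\Ent(X-Z|W)+\Ent(X-Y|X-Z,W)\,,
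$$
and the last term is at least $\Ent(X-Y|X,Z,W)=\Ent(Y|X,Z,W)$.
For (\ref{f:entropy_energy}), note that $\Ent(X|X-Y)\le\Ex\log r(X-Y)$ and apply (\ref{f:Gibbs}) to $X-Y$ with $w=r^2$.
\end{proof}

\section{Operators}
\label{sec:operators}

Consider the matrix $\oT(x,y)=r(x-y)$, $x,y\in A$, which is denoted by $\oT^{A\circ A}_A$ in \cite{s_energies}.
It is positive semidefinite, because
\begin{equation}\label{f:Gram}
 \oT(x,y)=\sum_s A_s(x)A_s(y)\,.
\end{equation}
The next lemma is the inequality on which the estimate for convex sets in \cite[Section 5]{s_energies} is based.
We need it for matrices whose entries are not functions of $x-y$.
Shkredov's proof applies without change.

\begin{lemma}
\label{l:triangles}
Let $\oR$ be a symmetric matrix with $0\le\oR(x,y)\le\oT(x,y)$ for all $x,y\in A$. Then
$$
 \sum_{x,y,z\in A}\oR(x,y)\oR(x,z)\oT(y,z)\ge\Big(\frac1{|A|}\sum_{x,y\in A}\oR(x,y)\Big)^3\,.
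$$
\end{lemma}

\begin{proof}
Let $f_0,f_1,\dots$ be an orthonormal basis of eigenvectors of $\oR$, with eigenvalues $\mu_0\ge\mu_1\ge\dots$
By the Perron--Frobenius theorem we can take $f_0\ge0$.
Then $\langle\oT f_0,f_0\rangle\ge\langle\oR f_0,f_0\rangle=\mu_0$.
Since $\oT$ is positive semidefinite, the sum in question is
$$
 \mathrm{tr}(\oR\oT\oR)=\sum_j\mu_j^2\langle\oT f_j,f_j\rangle\ge\mu_0^2\langle\oT f_0,f_0\rangle\ge\mu_0^3\,.
$$
Testing $\oR$ on a constant vector gives $\mu_0\ge|A|^{-1}\sum_{x,y}\oR(x,y)$.
\end{proof}

We apply the lemma to the edges which lie in few triangles.
It shows that they carry little of the energy.

\begin{corollary}
\label{c:poor}
Let $\delta>0$ and $\Theta=\delta^2\E(A)^2|A|^{-3}$. Put
$$
 \Omega=\Big\{(x,v)\in A\times A ~:~ \sum_{z\in A}r(x-z)r(z-v)<\Theta\Big\}\,.
$$
Then $\sum_{(x,v)\in\Omega}r(x-v)\le\delta\,\E(A)$.
\end{corollary}

\begin{proof}
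Denote the last sum by $\sigma$.
The set $\Omega$ is symmetric, so Lemma \ref{l:triangles} applies to $\oR(x,y)=\Omega(x,y)\oT(x,y)$ and gives
$$
 \frac{\sigma^3}{|A|^3}\le\sum_{x,y\in A}\oR(x,y)\sum_{z\in A}\oT(x,z)\oT(z,y)\le\Theta\sigma\,.
$$
Hence $\sigma^2\le\Theta|A|^3=\delta^2\E(A)^2$.
\end{proof}

\section{Large subsets with small difference set}
\label{sec:cubic}

Following \cite{RS}, we treat separately the differences with at least $K^{-1/2}|A|$ representations.
They are handled by the next proposition.
It is a third energy version of \cite[Lemma 3.1]{RS}, whose idea goes back to \cite{Schoen}.

\begin{proposition}
\label{p:large}
Assume (\ref{f:assumption}). Let $\eps\in(0,1)$ and $P=\{s : (1-\eps)|A_s|\ge m\}$. Then
$$
 \E_3^P(A)\le\eps^{-3/2}M^{-1/2}|A|^4\,.
$$
\end{proposition}

\begin{proof}
For $x\in A_s$ put $\varphi_s(x)=\sum_{z\in A_s}1/r(x-z)$. By (\ref{f:Gram}),
\begin{equation}\label{f:phi_sum}
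 \sum_s\sum_{x\in A_s}\varphi_s(x)=|A|^2\,.
\end{equation}
Fix $s\in P$. For $x,y\in A_s$, H\"older's inequality gives
$$
 |A_s|^3\le\varphi_s(x)\varphi_s(y)\sum_{z\in A_s}r(x-z)r(z-y)\le\varphi_s(x)\varphi_s(y)\,(r*r)(x-y)\,.
$$
So Lemma \ref{l:levels} applies with $U=A_s$, $w=|A_s|^3\varphi_s^{-2}$ and $F=r*r$.
The sum of $F$ is $|A|^4$, and the resulting set has size $|U'|>|A_s|-m\ge\eps|A_s|$.
By H\"older's inequality again,
$$
 \eps^3|A_s|^3\le\Big(\sum_{x\in U'}\varphi_s(x)\Big)^2\sum_{x\in U'}\varphi_s(x)^{-2}
 \le\Big(\sum_{x\in A_s}\varphi_s(x)\Big)^2\frac{|A|^4}{M|A_s|^3}\,.
$$
Thus $|A_s|^3\le\eps^{-3/2}M^{-1/2}|A|^2\sum_{x\in A_s}\varphi_s(x)$.
Now sum over $s\in P$ and use (\ref{f:phi_sum}).
\end{proof}

The main step is the following.
It combines Corollary \ref{c:poor} with a weighted form of Gowers's dependent random choice \cite{Gowers}.

\begin{proposition}
\label{p:paths}
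Assume (\ref{f:assumption}). Let $\E(A)=|A|^3/K$ and $\delta>0$.
Then there is a set $\Gamma\subseteq A\times A$ such that $|\Gamma|<m|A|$ and
$$
 \sum_{(x,v)\in(A\times A)\setminus\Gamma}r(x-v)\le\Big(\delta+\frac{K^{3/2}}{\delta^2M^{1/2}}\Big)\E(A)\,.
$$
\end{proposition}

\begin{proof}
Write $\E=\E(A)$, and take $\Theta$ and $\Omega$ from Corollary \ref{c:poor}.
Put $F=r^2*r^2*r^2$, where $r^2$ is the pointwise square. Then $\sum_sF(s)=\E^3$.
For $v,y,z\in A$ define the positive numbers
$$
 g(y,z)=\sum_{v'\in A}r^2(y-v')r^2(v'-z)\,,\qquad
 \psi_v(y)=\sum_{z\in A}\frac{r^2(v-z)}{g(y,z)}\,.
$$
Summing first over $v$, we see that
\begin{equation}\label{f:psi_sum}
 \sum_{v,y\in A}r^2(y-v)\psi_v(y)=|A|^2\,.
\end{equation}

Fix $v\in A$ and let $U_v=\{x\in A : (x,v)\notin\Omega\}$.
For $x,y\in U_v$, the Cauchy--Schwarz inequality gives
$$
 \Theta^2\le\Big(\sum_{z\in A}r(x-z)r(z-v)\Big)^2\le\psi_v(y)\sum_{z\in A}r^2(x-z)g(y,z)\,.
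$$
The last sum counts weighted paths of length three from $x$ to $y$:
$$
 \sum_{z\in A}r^2(x-z)g(y,z)=\sum_{z,v'\in A}r^2(x-z)r^2(z-v')r^2(v'-y)\le F(x-y)\,.
$$
So Lemma \ref{l:levels} applies with $U=U_v$ and $w=\Theta^2/\psi_v$.
It gives $U'_v\subseteq U_v$ with $|U_v\setminus U'_v|<m$ and
\begin{equation}\label{f:psi_inverse}
 \sum_{x\in U'_v}\frac1{\psi_v(x)}\le\frac{\E^3}{M\Theta^2}=\frac{|A|^6}{\delta^4M\E}\,.
\end{equation}
From (\ref{f:psi_sum}), (\ref{f:psi_inverse}) and the Cauchy--Schwarz inequality we get
\begin{equation}\label{f:typical}
 \sum_{v\in A}\sum_{x\in U'_v}r(x-v)\le\Big(|A|^2\cdot\frac{|A|^7}{\delta^4M\E}\Big)^{1/2}=\frac{K^{3/2}}{\delta^2M^{1/2}}\,\E\,.
\end{equation}
Let $\Gamma=\{(x,v) : v\in A,\ x\in U_v\setminus U'_v\}$. Then $|\Gamma|<m|A|$.
A pair outside $\Gamma$ either is counted in (\ref{f:typical}) or lies in $\Omega$.
By Corollary \ref{c:poor}, the pairs in $\Omega$ contribute at most $\delta\E$.
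\end{proof}

Both conclusions of Theorem \ref{t:cubic_intro} become weaker as $K$ grows.
It is therefore enough to prove the following statement.

\begin{theorem}
\label{t:cubic}
Let $\E(A)=|A|^3/K$ and $\eps\in(0,1)$. Then some $A'\subseteq A$ satisfies
$$
 |A'|\ge(1-\eps)K^{-1/2}|A| \quad\mbox{ and }\quad |A'-A'|<3^6\eps^{-6}K^3|A'|\,.
$$
\end{theorem}

\begin{proof}
Put $\E=\E(A)$, $\delta=\eps/3$, $m=(1-\eps)K^{-1/2}|A|$ and $M=\delta^{-6}K^3$.
If the theorem fails, then (\ref{f:assumption}) holds.
Take $\Gamma$ from Proposition \ref{p:paths} and $P$ from Proposition \ref{p:large}, so that
$P=\{s : r(s)\ge K^{-1/2}|A|\}$.
We split the sum $\E=\sum_{x,v\in A}r(x-v)$ into three parts.

The pairs outside $\Gamma$ contribute at most $2\delta\E$.
The pairs in $\Gamma$ with $x-v\in P$ contribute at most
$$
 \E_2^P(A)\le\frac{K^{1/2}}{|A|}\,\E_3^P(A)\le\eps^{-3/2}\delta^3\,\frac{|A|^3}{K}\le\delta\E\,.
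$$
The other pairs in $\Gamma$ contribute at most
$$
 |\Gamma|\,K^{-1/2}|A|<mK^{-1/2}|A|^2=(1-\eps)\E\,.
$$
Altogether $\E<(3\delta+1-\eps)\E=\E$, a contradiction.
\end{proof}

\begin{remark}
As observed in \cite{RS}, the factor $1-\eps$ cannot be replaced by $1+\eps$,
whatever function of $K$ is allowed in the second inequality.
To see this, let $A$ be a union of $n$ independent subgroups of the same large order $q$.
Then $K=(1+o(1))n^2$ as $q\to\infty$, while a subset with $(1+\eps/2)q$ elements has $\gg_{\eps,n}q^2$ differences.
\end{remark}

\section{Expanding sets}
\label{sec:expanding}

From now on we write $h=\log|A|$.
In this section we translate the absence of subsets with small difference set into inequalities for entropy.

\begin{definition}
\label{d:expanding}
Let $d,L\ge0$. The set $A$ is called $(d,L)$--expanding if the following holds.
For every $A$--valued $X$ and every $W$ with $\Ent(X|W)\ge h-L$,
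there is a random variable $X'$ such that $(X',W)$ is distributed as $(X,W)$ and
$$
 \Ent(X-X'|W)\ge\Ent(X|W)+2d\,.
$$
\end{definition}

The variable $X'$ may depend on $X$ in any way.
Thus the definition concerns the maximal entropic Ruzsa distance of Green, Manners and Tao \cite{GMT}.

\begin{lemma}
\label{l:coupling}
Let $\eta\in(0,1/2]$, $L\ge0$ and $M\ge1$.
Suppose that $|B-B|\ge M|B|\,(|B|/|A|)^\eta$ for all nonempty $B\subseteq A$, and that
$$
 2d:=\log M-4\eta L-3\log(1/\eta)\ge0\,.
$$
Then $A$ is $(d,L)$--expanding.
\end{lemma}

\begin{proof}
It is enough to find, for each $A$--valued $X$, a variable $X'$ with the same distribution such that
\begin{equation}\label{f:coupling}
 \Ent(X-X')\ge\Ent(X)+\log M-4\eta\,(h-\Ent(X))-3\log(1/\eta)\,.
\end{equation}
Indeed, one can then apply (\ref{f:coupling}) conditionally on each value of $W$ and average.

For nonempty $B\subseteq A$ define a probability measure on $B\times B$ by
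$$
 \pi_B(x,y)=\frac1{|B-B|\cdot(B\circ B)(x-y)}\,.
$$
Under $\pi_B$ the difference $x-y$ is uniform on $B-B$.
Since $\pi_B$ is symmetric, its two marginals coincide. Denote this marginal by $\nu_B$.

Let $\mu$ be the distribution of $X$ and $B_1$ its support.
Subtract from $\mu$ the largest multiple of $\nu_{B_1}$ that leaves a nonnegative measure.
The remainder has strictly smaller support $B_2$, and we repeat the step until nothing is left.
This gives $\mu=\sum_jp_j\nu_{B_j}$, where $B_1\supset B_2\supset\dots$, $p_j>0$ and $\sum_jp_j=1$.

Choose an index $J$ with probabilities $p_j$, and then choose $(X,X')$ according to $\pi_{B_J}$.
Both variables have distribution $\mu$, and
\begin{equation}\label{f:coupling_1}
 \Ent(X-X')\ge\Ent(X-X'|J)=\Ex\log|B_J-B_J|\ge\log M+h-(1+\eta)\,\Ex\log\frac{|A|}{|B_J|}\,.
\end{equation}
Take a bijection $\rho:A\to\{1,\dots,|A|\}$ which sends every $B_j$ to an initial segment.
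Then $\rho(X)\le|B_J|$.
The function $w(x)=(|A|/\rho(x))^{1-\eta}$ has sum at most $|A|/\eta$, so (\ref{f:Gibbs}) gives
$$
 (1-\eta)\,\Ex\log\frac{|A|}{|B_J|}\le\Ex\log w(X)\le h-\Ent(X)+\log(1/\eta)\,.
$$
Insert this in (\ref{f:coupling_1}). Since $(1+\eta)/(1-\eta)\le1+4\eta\le3$, we obtain (\ref{f:coupling}).
\end{proof}

Independent copies retain half of the expansion.

\begin{lemma}
\label{l:independent}
Let $A$ be $(d,L)$--expanding, let $X$ take values in $A$, and let $\Ent(X|W)\ge h-L$.
If $X_1,X_2$ are independent copies of $X$ over $W$, then
$$
 \Ent(X_1-X_2|W)\ge\Ent(X|W)+d\,.
$$
\end{lemma}

\begin{proof}
Take $X'$ from Definition \ref{d:expanding}.
Let $(Y,W)$ be distributed as $(X,W)$, with $Y$ conditionally independent of $(X,X')$ given $W$.
Then (\ref{f:Ruzsa}) with $Z=X'$ gives $2\Ent(X|W)+2d\le2\Ent(X_1-X_2|W)$.
\end{proof}

A {\it configuration} is a tuple $\Cf=(X,Y,Z;W)$ of random variables in which $X,Z$ take values in $\Gr$ and $Y=X+Z$ takes values in $A$.
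Its {\it parameters} are the nonnegative numbers
$$
 a=\Inf(X;Y|W)\,,\quad b=\Inf(Z;Y|W)\,,\quad c=\Inf(X;Z|W)\,,\quad \ell=h-\Ent(Y|W)\,.
$$
We put $\Delta(\Cf)=a+b+c+\ell$.
Exchanging $X$ and $Z$ exchanges $a$ and $b$, and does not affect $c$ and $\ell$.

A configuration with small parameters means, roughly, that $A$ contains much of the sumset of two large sets.
We shall show that this cannot happen in an expanding set.
The tool is the following operation, which is an entropy version of passing from $A$ to the sets $A_s$.
Let $Y_1,Y_2$ be independent copies of $Y$ over $(X,W)$. Put
$$
 Z_1=Y_1-X\,,\quad Z_2=Y_2-X\,,\quad S=Y_1-Y_2=Z_1-Z_2\,,\quad \Cf'=(X,Y_1,Z_1;(W,S))\,.
$$
Denote the parameters of $\Cf'$ by $a',b',c',\ell'$, and put
$$
 \sigma=\Ent(S|W)-\Ent(Y|W)\,,\qquad \theta=\Inf(Y_1;S|W)=\Inf(Y_2;S|W)\,.
$$

\begin{lemma}
\label{l:doubling}
Let $A$ be $(d,L)$--expanding and $\Delta(\Cf)\le L$. Then
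\begin{equation}\label{f:doubling_1}
 a'\le2a+\sigma-\theta\,,\qquad b'\le b+c-\theta\,,\qquad c'\le2c\,,\qquad \ell'=\ell+\theta\,,
\end{equation}
\begin{equation}\label{f:doubling_2}
 0\le\theta-\sigma=\Inf(Y_1;Y_2|W)\le a\,,\qquad \sigma\ge d-a\,.
\end{equation}
In particular,
\begin{equation}\label{f:doubling_3}
 a'\le2a\,,\qquad b'\le a+b+c-d\,,\qquad c'\le2c\,,\qquad \Delta(\Cf')\le3\Delta(\Cf)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $x,y,z$ be the entropies of $X,Y,Z$ conditioned on $W$, and let $e=\Ent(X,Y|W)$.
Any two of $X,Y,Z$ determine the third, so
$$
 a=x+y-e\,,\qquad b=y+z-e\,,\qquad c=x+z-e\,.
$$
We have $\Ent(S|W)=y+\sigma$, $\Ent(X|W,S)\le x$ and $\Ent(Y_1|W,S)=y-\theta$. Further,
\begin{align*}
 \Ent(Z_1|W,S)&=\Ent(Z_1,Z_2|W)-\Ent(S|W)\le2z-y-\sigma\,,\\
 \Ent(X,Y_1|W,S)&=\Ent(X,Y_1,Y_2|W)-\Ent(S|W)=2e-x-y-\sigma\,.
\end{align*}
These relations give (\ref{f:doubling_1}).

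Next, $\Ent(Y_1,Y_2|W)=(y+\sigma)+(y-\theta)$, and hence $\Inf(Y_1;Y_2|W)=\theta-\sigma$.
This is at most $a$, because $\Ent(Y_1|Y_2,W)\ge\Ent(Y_1|X,Y_2,W)=y-a$.
Finally, $\Ent(Y|X,W)=y-a=h-\ell-a\ge h-L$, so Lemma \ref{l:independent} gives
$$
 y+\sigma\ge\Ent(S|X,W)\ge y-a+d\,.
$$
This proves (\ref{f:doubling_2}).
The first three bounds in (\ref{f:doubling_3}) follow from (\ref{f:doubling_1}) and $\theta\ge\sigma\ge d-a$.
For the fourth, note that $\Delta(\Cf')\le2a+b+3c+\ell$.
\end{proof}

Since $b'\ge0$, the lemma implies $a+b+c\ge d$.
This is essentially the entropic Balog--Szemer\'edi--Gowers lemma, see \cite{Tao} and \cite[Appendix A]{GGMT}.
We gain more by keeping the configuration $\Cf'$ and iterating.

\begin{proposition}
\label{p:configuration}
Let $A$ be $(d,L)$--expanding. Then every configuration with $\Delta(\Cf)\le3^{-5}L$ satisfies
\begin{equation}\label{f:configuration}
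 47a+81b+387c\ge94d\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $j\ge0$ and $\alpha,\beta,\gamma\ge0$.
Suppose that $\alpha a+\beta b+\gamma c\ge\lambda d$ for all configurations with $\Delta\le3^{-j}L$.
Applying this to $\Cf'$ and using (\ref{f:doubling_3}), we find that
$$
 (2\alpha+\beta)\,a+\beta\,b+(\beta+2\gamma)\,c\ge(\lambda+\beta)\,d
$$
for all configurations with $\Delta\le3^{-j-1}L$.
By symmetry, the same holds with $a$ and $b$ exchanged.
Start from $a+b+c\ge d$ and use this rule four times, exchanging $a$ and $b$ after the first, second and fourth steps.
We obtain in turn
$$
\begin{array}{rcll}
 a+b+c&\ge&d&\quad(\Delta\le L)\,,\\
 a+3b+3c&\ge&2d&\quad(\Delta\le3^{-1}L)\,,\\
 3a+5b+9c&\ge&5d&\quad(\Delta\le3^{-2}L)\,,\\
 11a+5b+23c&\ge&10d&\quad(\Delta\le3^{-3}L)\,,\\
 5a+27b+51c&\ge&15d&\quad(\Delta\le3^{-4}L)\,.
\end{array}
$$

Now let $\Delta(\Cf)\le3^{-5}L$.
In the last step we use a different lower bound for $\theta$.
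The tuple $(Y_2,Y_1,S;W)$ is a configuration with parameters $\theta-\sigma$, $\theta$, $\theta$, $\ell$.
By Lemma \ref{l:doubling} we have $\theta-\sigma\le a$ and $\theta\le b+c$, so these parameters sum to at most $2\Delta(\Cf)\le L$.
The first inequality of the list therefore gives $3\theta\ge d+\sigma$.
Apply the last inequality of the list to $\Cf'$.
Using (\ref{f:doubling_1}), then $3\theta\ge d+\sigma$, and then $\sigma\ge d-a$, we get
\begin{align*}
 45d\le15a'+81b'+153c'&\le30a+81b+387c+15\sigma-96\theta\\
 &\le30a+81b+387c-17\sigma-32d\\
 &\le47a+81b+387c-49d\,.
\end{align*}
This is (\ref{f:configuration}).
\end{proof}

\section{An exponent below three}
\label{sec:below}

Let $\E(A)=|A|^3/K$ and $k=\log K\ge0$.
We shall construct a configuration with $c\le3k-2d$ and with $a,b$ under control.
The inequality $c\ge0$ alone gives $2d\le3k$, which corresponds to the exponent $3$.
The saving comes from Proposition \ref{p:configuration}.

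By (\ref{f:energy}), the formula $\pi(x,y)=\oT(x,y)/\E(A)$ defines a symmetric probability measure on $A\times A$.
For a pair $(X,Y)$ with distribution $\pi$, define the numbers $i$ and $u$ by
$$
 \Ent(X,Y)=2h-i\,,\qquad \Ent(X-Y)=h+u\,.
$$
The second part of the next lemma is the entropy counterpart of Lemma \ref{l:triangles}.
Positive semidefiniteness enters through the representation (\ref{f:Gram}):
two vertices of the triangle are drawn from the same random set $A_s$.

\begin{lemma}
\label{l:random_triangle}
Let $A$ be $(d,L)$--expanding, where $L\ge k$. Then
\begin{equation}\label{f:u_i}
 u+2i=k\,,\qquad 0\le3i\le2k-d\,.
\end{equation}
Moreover, there are $A$--valued $X_0,X_1,X_2$ such that $(X_0,X_1)$ and $(X_0,X_2)$ have distribution $\pi$, and the numbers
$$
 t=\Ent(X_1-X_2)-h\,,\qquad \tau=3h-\Ent(X_0,X_1,X_2)
$$
satisfy
\begin{equation}\label{f:t_tau}
 t\ge d-k\,,\qquad t+2\tau\le k+4i\,.
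\end{equation}
\end{lemma}

\begin{proof}
Let $(X,Y,X',Y')$ be a uniformly random solution of $x-y=x'-y'$ in $A^4$.
Then $(X,Y)$ has distribution $\pi$, and $X,X'$ are independent copies of $X$ over $X-Y$. Hence
$$
 3h-k=\Ent(X,Y,X',Y')=2(2h-i)-(h+u)\,,
$$
that is, $u+2i=k$.
Clearly $i\ge0$, so $\Ent(X|X-Y)=h-u-i\ge h-k$.
The equation is preserved when $y$ and $x'$ are exchanged, so $X-X'$ is distributed as $X-Y$.
Lemma \ref{l:independent} gives
$$
 h+u\ge\Ent(X-X'|X-Y)\ge h-u-i+d\,.
$$
Thus $d\le2u+i=2k-3i$, and (\ref{f:u_i}) follows.

Now let $(X_0,X_1)$ and $(X_1,Y_1)$ have distribution $\pi$, with $X_0$ and $Y_1$ conditionally independent given $X_1$.
Put $Q=X_1-Y_1$. Then
$$
 \Ent(X_0,X_1,Q)=2(2h-i)-\Ent(X_1)\ge3h-2i\,,\qquad \Ent(X_0,Q)\le2h+u\,,
$$
and so $\Ent(X_1|X_0,Q)\ge h-k$.
Choose $X_2$ so that $X_1,X_2$ are independent copies over $(X_0,Q)$.
Then $(X_0,X_2)$ has distribution $\pi$.
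By Lemma \ref{l:independent} we have $\Ent(X_1-X_2)\ge h-k+d$, which is the first bound in (\ref{f:t_tau}).

The variable $Y_2=X_2-Q$ takes values in $A$, and $Y_1-Y_2=X_1-X_2$. By (\ref{f:entropy_energy}),
$$
 \Ent(Q|X_0,X_1,X_2)=\Ent(Y_1|X_0,X_1,X_2)\le\Ent(Y_1|Y_1-Y_2)\le h-\frac{k+t}2\,.
$$
On the other hand, $\Ent(X_0,X_1,X_2,Q)=\Ent(X_0,X_1,Q)+\Ent(X_1|X_0,Q)$. Therefore
$$
 (3h-2i)+(h-k)\le\Ent(X_0,X_1,X_2,Q)\le(3h-\tau)+h-\frac{k+t}2\,,
$$
which is the second bound in (\ref{f:t_tau}).
\end{proof}

\begin{proposition}
\label{p:d_k}
Let $\E(A)=|A|^3/K$, $k=\log K$ and $L=2^{11}k$.
If $A$ is $(d,L)$--expanding, then $939\,d\le1397\,k$.
\end{proposition}

\begin{proof}
Take $X_0,X_1,X_2$ from Lemma \ref{l:random_triangle}, and write $V=X_2$.
This variable plays the role of the vertex $v$ in Proposition \ref{p:paths}.
By (\ref{f:u_i}) we have $i\le k$, so $\Ent(X_0|V)\ge h-i\ge h-L$.
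Definition \ref{d:expanding} provides $X_3$ such that $(X_3,V)$ has distribution $\pi$ and
$$
 \Ent(X_0-X_3|V)\ge\Ent(X_0|V)+2d\,.
$$
We choose $X_3$ conditionally independent of $X_1$ given $(X_0,V)$. Then
$$
 \Ent(X_1|X_3,V)\ge\Ent(X_1|X_0,X_3,V)=\Ent(X_1|X_0,V)\,.
$$
Since $\Ent(X_3,V)=\Ent(X_0,V)$, it follows that
\begin{equation}\label{f:main_1}
 \Ent(V,X_1,X_3)\ge3h-\tau\,,\qquad \Ent(V|X_1,X_3)\ge h-\tau\,.
\end{equation}
By subadditivity,
\begin{equation}\label{f:main_2}
 \Ent(V-X_1,V-X_3)\le2h+t+u\,.
\end{equation}
Put $W=X_1-X_3$. Inequality (\ref{f:Ruzsa}) for $X_0,X_1,X_3$, conditioned on $V$, gives
$$
 (h+u)+\Ent(W)\ge2d+\Ent(X_0|V)+\Ent(X_1|X_0,V)=2d+(3h-\tau)-\Ent(V)\,.
$$
Hence
\begin{equation}\label{f:main_3}
 \Ent(W)\ge h+2d-u-\tau\,.
\end{equation}

Consider the configuration $\Cf=(V-X_1,\,V,\,X_1;\,W)$.
The pairs $(V-X_1,W)$ and $(V-X_1,V-X_3)$ determine each other, and so do the pairs $(X_1,W)$ and $(X_1,X_3)$.
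So (\ref{f:main_1})--(\ref{f:main_3}) give
\begin{align*}
 a+\ell&=h-\Ent(V|V-X_1,V-X_3)\le u+t+\tau\,,\\
 b+\ell&=h-\Ent(V|X_1,X_3)\le\tau\,,\\
 c&=\Ent(V-X_1,V-X_3)-\Ent(W)-\Ent(V|X_1,X_3)\le2u+t+2\tau-2d\,.
\end{align*}
By (\ref{f:t_tau}) and (\ref{f:u_i}), the last bound implies
\begin{equation}\label{f:main_c}
 c\le2u+k+4i-2d=3k-2d\,.
\end{equation}
In the same way,
$$
 \Delta(\Cf)\le u+t+2\tau+3k\le5k+2i\le7k\le3^{-5}L\,,
$$
so Proposition \ref{p:configuration} applies to $\Cf$.
Using (\ref{f:t_tau}) and (\ref{f:u_i}) once more, we find
\begin{align*}
 47a+81b&\le47u+64(t+2\tau)-17t\\
 &\le47(k-2i)+64(k+4i)+17(k-d)\\
 &=128k+162i-17d\ \le\ 236k-71d\,.
\end{align*}
Together with (\ref{f:configuration}) and (\ref{f:main_c}), this yields
$$
 94d\le236k-71d+387(3k-2d)=1397k-845d\,,
$$
which is the required inequality.
\end{proof}

We can now prove a quantitative form of Theorem \ref{t:below_intro}.

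\begin{theorem}
\label{t:below}
Let $\E(A)\ge|A|^3/K$ and $\eta\in(0,1/2]$. Put
$$
 M=\eta^{-3}K^{3-\frac{23}{939}+2^{13}\eta}\,.
$$
Then some $A'\subseteq A$ satisfies $|A'|\ge M^{-1/\eta}|A|$ and $|A'-A'|\le M|A'|$.
\end{theorem}

\begin{proof}
We may assume that $\E(A)=|A|^3/K$.
Let $M_0$ be the minimum of
$$
 \frac{|B-B|}{|B|}\cdot\Big(\frac{|A|}{|B|}\Big)^\eta
$$
over all nonempty $B\subseteq A$, and let it be attained at $B=A'$.
Both factors are at least $1$, so it is enough to prove that $M_0\le M$.

Put $k=\log K$, $L=2^{11}k$ and $2d=\log M_0-4\eta L-3\log(1/\eta)$.
If $d\ge0$, then $A$ is $(d,L)$--expanding by Lemma \ref{l:coupling}, and Proposition \ref{p:d_k} gives
$$
 2d\le\frac{2794}{939}\,k=\Big(3-\frac{23}{939}\Big)k\,.
$$
If $d<0$, this bound is trivial. In both cases $\log M_0\le\log M$.
\end{proof}

To deduce Theorem \ref{t:below_intro}, take $\eta=2^{-27}$.
Since $\frac{23}{939}-\frac1{41}=\frac4{38499}>2^{-14}$, we have $M\le2^{81}K^{3-1/41}$, and one can put $C=3\cdot2^{27}$.

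\begin{remark}
We have not optimized the coefficients in (\ref{f:configuration}).
Two questions remain open.
The first is whether the optimal exponent equals $\log4/\log(27/16)$.
The second is whether an exponent below $3$ is possible for subsets of size $\gg K^{-1/2}|A|$.
\end{remark}

\end{document}
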